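# Eventual Images of Endomorphisms of Hyperbolic Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** O'Neill and Turner conjectured that every hyperbolic group is stably hyperbolic, i.e., that each of its endomorphisms has arbitrarily high powers with hyperbolic image. We disprove this conjecture. We then determine which torsion-free hyperbolic groups are stably hyperbolic, and which groups occur as images of high powers of their endomorphisms. We also show that the intersection of the images of all the powers is always quasiconvex, and that it is a retract if the ambient group is torsion-free.

---

Imrich and Turner [Im-Tu] studied an endomorphism $\varphi$ of a f.g. free group $G$ through the descending chain
$$G\ \ge\ \varphi(G)\ \ge\ \varphi^2(G)\ \ge\ \ldots$$
and its intersection, the *stable image* of $\varphi$. Turner [Tu] proved that the stable image is a retract. He deduced the retract theorem: an element is a *test element* (every endomorphism that fixes it is an automorphism) if and only if it lies in no proper retract.

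A f.g. subgroup of a hyperbolic group need not be hyperbolic, so for a hyperbolic group $G$ the terms of this chain are harder to control. O'Neill and Turner [ON-Tu] called $G$ *stably hyperbolic* if, for every $\varphi$, infinitely many of the terms are hyperbolic. They extended Turner's results to torsion-free stably hyperbolic groups, and conjectured that all hyperbolic groups are stably hyperbolic. By the work of Sela [Se2], extended to groups with torsion by Reinfeldt and Weidmann [Re-We], the terms of the chain are eventually isomorphic to a single group, which we call the *eventual image*. The conjecture says that this group is hyperbolic. Groves [Gr] later proved the retract theorem for all torsion-free hyperbolic groups without deciding the conjecture, and as far as we know it has remained open.

In this paper we show that the conjecture is false. The eventual image need not be finitely presented, even if $G$ is a $C'(1/6)$ group or is one-ended (theorem 4). The construction is elementary. It produces eventual images of the form $H*N$, where $N$ is an arbitrary f.g. subgroup of a hyperbolic group $H$.

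Most of the paper is devoted to showing that this is the only way in which the conjecture fails. For every hyperbolic group, each one-ended factor of an eventual image embeds in a factor that is quasiconvex (theorem 11). For torsion-free groups this gives the complete list of eventual images (theorem 13), and a necessary and sufficient condition for stable hyperbolicity (theorem 14).

The main step is a co-Hopf property (theorem 9). One-ended torsion-free hyperbolic groups are co-Hopfian [Se1], but their one-ended f.g. subgroups need not be [Ka-Wi]. Using the shortening argument, we show that the self-embeddings that arise from endomorphisms of the ambient group are nevertheless onto.

Finally, the conclusion of the conjecture does hold for the stable image. It is quasiconvex in every hyperbolic group, and it is a retract if the group is torsion-free (theorem 17). The second statement, and the retract theorem itself, fail for a virtually free group (example 18).

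## §1. Groups that Are Not Stably Hyperbolic

Hyperbolic groups are equationally Noetherian: every system of equations in finitely many variables has the same solutions as some finite subsystem ([Se3] in the torsion-free case, [Re-We] in general). We start with a well known consequence.

**Lemma 1.** *Let $\varphi$ be an endomorphism of a hyperbolic group $G$. There exists $n_0\ge1$ for which $\varphi$ is injective on $\varphi^{n_0}(G)$.*

*Proof:* Let $a$ be a finite generating tuple of $G$, and let $\Sigma$ be the set of words $w$ for which $w(a)$ is killed by some power of $\varphi$. The system $\Sigma=1$ is equivalent to a finite subsystem. For some $n_0$ the tuple $\varphi^{n_0}(a)$ solves that subsystem, so it solves $\Sigma$. Hence $\ker\varphi^{n_0+1}=\ker\varphi^{n_0}$. $\square$

**Definition 2.** With the notation of lemma 1, we call $K=\varphi^{n_0}(G)$ the *eventual image* of $\varphi$. We set
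$$\pi=\varphi^{n_0}:G\to K,\qquad \theta=\varphi|_K:K\to K.$$
The map $\pi$ is onto, $\theta$ is injective, and $\varphi^n(G)\cong K$ for all $n\ge n_0$. The *stable image* of $\varphi$ is
$$S=\bigcap_n\varphi^n(G)=\bigcap_n\theta^n(K).$$
Since $\theta$ is injective, $\theta(S)=S$.

Thus $G$ is stably hyperbolic if and only if the eventual images of all its endomorphisms are hyperbolic. Recall that a f.g. subgroup of a hyperbolic group is quasiconvex if and only if it is undistorted, and that it is then hyperbolic. This applies to retracts, and in particular to free factors.

All our counterexamples come from the following construction.

**Proposition 3.** *Let $H$ be a subgroup of a group $G$, and let $N_1,\ldots,N_q$ be non-trivial groups that embed in $H$. Suppose that there is an epimorphism*
$$\rho:G\to L=H*N_1*\cdots*N_q$$
*that restricts to the identity on $H$. Then $G$ has an endomorphism $\varphi$ with $\varphi^n(G)\cong L$ for every $n\ge1$.*

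*Proof:* Fix embeddings $e_j:N_j\to H$, non-trivial elements $u_j\in N_j$, and elements $t_j\in G$ with $\rho(t_j)=u_j$. Define $\iota:L\to G$ by
$$\iota(h)=h\quad(h\in H),\qquad \iota(x)=t_j\,e_j(x)\,t_j^{-1}\quad(x\in N_j).$$
The map $\rho\iota$ leaves each $H$-syllable of a reduced word unchanged, and replaces a syllable $x\in N_j$ by the three syllables $u_j\,e_j(x)\,u_j^{-1}$. The resulting word is again reduced. Hence $\rho\iota$ is injective, and so is $\iota$. For $\varphi=\iota\rho$ we get $\varphi^n(G)=\iota(\rho\iota)^{n-1}(L)\cong L$. $\square$

**Theorem 4.** *The conjecture of O'Neill and Turner is false. More precisely:*

1. *Let $A$ be a hyperbolic group with a $k$-generated subgroup $N$ that is not hyperbolic. Then $A*F_k$ is not stably hyperbolic.*
2. *There is a torsion-free hyperbolic group $G$ with an endomorphism $\varphi$ for which none of the groups $\varphi^n(G)$, $n\ge1$, is finitely presented. One may take $G$ to be a $C'(1/6)$ group, or to be one-ended.*
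3. *There is a hyperbolic group $G$ with an endomorphism $\varphi$ for which all the groups $\varphi^n(G)$, $n\ge1$, are finitely presented and none is hyperbolic.*

*Proof:* For (1), apply proposition 3 to an epimorphism $A*F_k\to A*N$ that is the identity on $A$. The group $A*N$ is not hyperbolic, since its free factor $N$ is not. Part (3) follows by taking for $N$ a finitely presented non-hyperbolic subgroup of a hyperbolic group [Br].

For (2), apply the Rips construction [Ri] to $\mathbb Z$. It gives a non-elementary torsion-free $C'(1/6)$ group $A$ with a 2-generated normal subgroup $N$ and $A/N\cong\mathbb Z$.

In a group of cohomological dimension 2, a finitely presented normal subgroup of infinite index is free [Bi]. An extension of a free group of rank at most 2 by $\mathbb Z$ is cyclic or contains $\mathbb Z^2$. Hence $N$ is not finitely presented, and neither is $A*N$. So the $C'(1/6)$ group $A*F_2$ is as required.

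To get a one-ended example, pick $b,c\in A$ that do not commute, and set
$$G=\langle\, A,x_1,y_1,x_2,y_2,x_3,y_3\ \mid\ [b,c]=[x_1,y_1][x_2,y_2][x_3,y_3]\,\rangle .$$
This is an amalgam of $A$ and $F_6$ along an infinite cyclic group that is malnormal in $F_6$. It is torsion-free, and it is hyperbolic by the combination theorem [Be-Fe].

Suppose that $G$ acts on a tree with trivial edge stabilizers. The group $A$ is freely indecomposable, as it has a non-trivial f.g. normal subgroup of infinite index. So $A$ fixes a vertex, which is the only vertex fixed by $[b,c]$. A surface group is freely indecomposable relative to its boundary, so $F_6$ fixes that vertex too. Hence $G$ is one-ended.

Now map $G$ onto $A*N$ by the identity on $A$, sending $x_1,y_1$ to $b,c$, sending $x_2,x_3$ to generators of the free factor $N$, and killing $y_2,y_3$. Proposition 3 applies. $\square$

## §2. A Co-Hopf Property

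All trees are simplicial, and all actions on them are without inversions. By a *factor* of a f.g. group we mean a vertex stabilizer of an action on a tree with finite edge stabilizers. Factors are f.g. and undistorted. The factors of a torsion-free group are its free factors.

A graph of groups is *reduced* if no edge with distinct endpoints has the same group as one of its endpoints. The orders of the finite subgroups of a hyperbolic group are bounded, so the following theorem applies to all its f.g. subgroups.

**Theorem 5 ([Li]).** *Let $K$ be a f.g. group whose finite subgroups have bounded order. There is a bound $\beta(K)$ on the number of edges in a reduced finite graph of groups with finite edge groups and fundamental group $K$. Consequently, by Stallings' theorem, $K$ acts cocompactly on a tree with finite edge stabilizers and with finite or one-ended vertex stabilizers.*

Let $P$ be a f.g. one-ended subgroup of a hyperbolic group. We recall the form of the generators of its *modular group* $\mathrm{Mod}(P)\le\mathrm{Aut}(P)$. Apart from the inner automorphisms, each generator is associated with a splitting of $P$ over virtually cyclic groups. It is either a Dehn twist along an edge, or the extension of an automorphism of a virtually cyclic or QH (finite-by-2-orbifold) vertex group. On all the other vertex groups it restricts to conjugations. QH vertex groups are virtually free, unless $P$ is virtually a closed surface group.

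We use the shortening argument in the following form, where $\mathrm{ad}(g)$ denotes conjugation by $g$.

**Theorem 6 ([Ri-Se], [Se3]; [Re-We] for groups with torsion).** *Let $P$ be a f.g. one-ended subgroup of a hyperbolic group $G$. The monomorphisms $P\to G$ fall into finitely many classes under the relation*
$$j\sim\mathrm{ad}(g)\circ j\circ\alpha,\qquad g\in G,\ \alpha\in\mathrm{Mod}(P).$$

Applied to the powers of a self-embedding of $P$, theorem 6 shows that two of their images are conjugate. This does not make them equal, since a subgroup of a hyperbolic group may be conjugate to a proper subgroup of itself. We deal with this difficulty in two cases. Call a subgroup of $P$ *universally elliptic* if it fixes a vertex in every action of $P$ on a tree with virtually cyclic edge stabilizers.

**Lemma 7.** *Let $P$ be as in theorem 6, and not virtually a closed surface group. Let $Q\le P$ be f.g., one-ended and universally elliptic. Then every $\alpha\in\mathrm{Mod}(P)$ agrees on $Q$ with an inner automorphism of $P$.*

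*Proof:* Let $\sigma$ be a generator of $\mathrm{Mod}(P)$ or the inverse of one. In the associated splitting, $Q$ is conjugate into a vertex group. That vertex group is not virtually free, because $Q$ is one-ended. So $\sigma$ restricts to a conjugation on $Q$. Conjugates of $Q$ satisfy the same hypotheses, and the lemma follows by induction on the length of $\alpha$. $\square$

**Lemma 8.** *Let $Q$ be a f.g. one-ended subgroup of a group $P$ that is not universally elliptic. If $h\in P$ and $hQh^{-1}\le Q$, then $hQh^{-1}=Q$.*

*Proof:* Let $P$ act on a tree with virtually cyclic edge stabilizers in which $Q$ fixes no vertex. Let $T_Q$ be the minimal $Q$-invariant subtree. It has finitely many $Q$-orbits of edges. Each of its edges has infinite stabilizer in $Q$, since $Q$ is one-ended.

The tree $hT_Q$ is the minimal subtree of $hQh^{-1}$, so $hT_Q\subset T_Q$. Given an edge $e$ of $T_Q$, there are therefore $a>b\ge0$ and $q\in Q$ with $h^ae=qh^be$. The element $x=q^{-1}h^{a-b}$ stabilizes the edge $h^be$ of $T_Q$.

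The stabilizer of that edge in $P$ is virtually cyclic, so its infinite intersection with $Q$ has finite index in it. Hence $x^k\in Q$ for some $k\ge1$, and
$$Q\ \ge\ xQx^{-1}\ \ge\ \ldots\ \ge\ x^kQx^{-k}=Q.$$
So $x$ normalizes $Q$, and so does $h^{a-b}$. This forces $hQh^{-1}=Q$. $\square$

**Theorem 9.** *Let $\psi$ be an endomorphism of a hyperbolic group $G$. Let $K\le G$ be a f.g. subgroup that contains $\psi(G)$ and on which $\psi$ is injective. If $P$ is a one-ended factor of $K$ and $\psi(P)\le P$, then $\psi(P)=P$.*

*Proof:* Set $P_i=\psi^i(P)$. These groups form a descending chain and are all isomorphic to $P$. Since $\psi$ is injective on $P$, it suffices to show that two of them coincide.

If $P$ is virtually a closed surface group, then its one-ended subgroup $P_1$ has finite index. The Euler characteristic of $P$ is non-zero, so the index is 1. From now on we exclude this case.

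By theorem 6 there are $n>m$, $h\in G$ and $\alpha\in\mathrm{Mod}(P)$ with
$$\psi^n|_P=\mathrm{ad}(h)\circ\psi^m\circ\alpha. \tag{1}$$
Composing with $\psi$ replaces $(n,m,h)$ by $(n+1,m+1,\psi(h))$, so we may assume that $h\in K$. By (1), $P_n=hP_mh^{-1}$.

Write $P$ as the stabilizer of a vertex $v$ in a $K$-tree with finite edge stabilizers. The infinite group $P_n$ fixes both $v$ and $hv$. Hence $hv=v$, i.e., $h\in P$.

If $P_m$ is not universally elliptic in $P$, then lemma 8 gives $P_n=P_m$, and we are done.

Suppose that $P_m$ is universally elliptic. By lemma 7, $\alpha$ agrees on $P_m$ with $\mathrm{ad}(p)$ for some $p\in P$. Set $c=h\psi^m(p)\in P$, $d=n-m$ and $s=2m$. Restricting (1) to $P_m$ gives
$$\psi^d(y)=cyc^{-1}\qquad\text{for all } y\in P_s. \tag{2}$$
Applying $\psi^j$ to (2) shows that $\psi^d$ agrees with $\mathrm{ad}(\psi^j(c))$ on $P_{s+j}$. It also agrees with $\mathrm{ad}(c)$ there, since $P_{s+j}\le P_s$. Therefore
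$$c^{-1}\psi^j(c)\in Z_j:=C_G(P_{s+j})\qquad\text{for all } j\ge0.$$

Each $Z_j$ centralizes a non-elementary subgroup of $G$, so it is finite. The groups $Z_j$ increase with $j$ and have bounded order. Hence there is $j_0$ with $Z_j=Z_{j_0}$ for all $j\ge j_0$.

Let $k=s+j_0$. Then $c^{-1}\psi^k(c)\in Z_k=Z_{j_0}=C_G(P_k)$. By (2), the restriction of $\psi^d$ to $P_k$ is conjugation by $\psi^k(c)$. This element belongs to $P_k$, so $P_{k+d}=P_k$. $\square$

## §3. The Classification of Eventual Images

We return to an arbitrary endomorphism $\varphi$ of a hyperbolic group $G$, with the notation of definition 2. The epimorphism $\pi$ lets us pass from factors of $K$ to quasiconvex subgroups of $G$.

**Lemma 10.** *Let $R\le K$, and suppose that $\pi(R)$ is a factor of $K$. Then $R$ is quasiconvex in $G$. If $G$ is torsion-free, then $R$ is a retract of $G$.*

*Proof:* The map $\pi$ restricts to an isomorphism from $R$ onto $\pi(R)$, which is f.g. and undistorted in $K$. So there are constants $C_i$ for which the word lengths of every $x\in R$ satisfy
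$$|x|_R\le C_1|\pi(x)|_{\pi(R)}\le C_2|\pi(x)|_K\le C_3|x|_G.$$
Hence $R$ is undistorted in $G$. If $G$ is torsion-free, there is a retraction $r$ of $K$ onto its free factor $\pi(R)$. Then $(\pi|_R)^{-1}\circ r\circ\pi$ retracts $G$ onto $R$. $\square$

Fix a $K$-tree $T$ as in theorem 5, and let $V$ be the set of its vertices with infinite stabilizer. For $v\in V$ the group $\theta(K_v)$ is one-ended, so it fixes a unique vertex $f(v)\in V$. By uniqueness,
$$f(gv)=\theta(g)f(v)\qquad(g\in K).$$
Hence $f$ induces a self-map of the finite set $K\backslash V$. We call $v\in V$ *periodic* if its orbit is a periodic point of that map.

**Theorem 11.** *Let $\varphi$ be an endomorphism of a hyperbolic group $G$, possibly with torsion.*

1. *If $v$ is periodic, then $\theta(K_v)=K_{f(v)}$, and $K_v$ is quasiconvex in $G$.*
2. *For every $v\in V$, the group $K_v$ embeds in the stabilizer of a periodic vertex.*

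*Proof:* Let $v$ be periodic. There are $k\ge n_0$ and $g\in K$ with $f^k(v)=gv$. Theorem 9 applies to $\psi=\mathrm{ad}(g^{-1})\circ\varphi^k$ and $P=K_v$, and gives $\theta^k(K_v)=K_{f^k(v)}$. So both inclusions in
$$\theta^{k-1}(\theta(K_v))\ \le\ \theta^{k-1}(K_{f(v)})\ \le\ K_{f^k(v)}$$
are equalities. As $\theta$ is injective, $\theta(K_v)=K_{f(v)}$.

The vertex $f(v)$ is again periodic. Iterating, we see that $\pi(K_v)=K_{f^{n_0}(v)}$ is a factor, and lemma 10 completes the proof of (1).

For (2), note that $f^j(v)$ is periodic for large $j$, and that $\theta^j$ embeds $K_v$ in its stabilizer. $\square$

**Corollary 12.** *If the eventual image $K$ is finite or one-ended, then $\varphi^n(G)=K$ for all $n\ge n_0$, and $K$ is a retract of $G$. Hence a hyperbolic group that has no quotient with infinitely many ends is stably hyperbolic. This includes all hyperbolic groups with property (T) or property FA.*

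*Proof:* The map $\theta$ is an automorphism of $K$. This is clear if $K$ is finite, and follows from theorem 11 if $K$ is one-ended. So $\theta^{-n_0}\circ\pi$ is a retraction onto $K$. If $K$ is two-ended, it is virtually cyclic, hence hyperbolic. $\square$

For torsion-free groups, theorem 11 is a converse to proposition 3.

**Theorem 13.** *A group is isomorphic to the eventual image of an endomorphism of some torsion-free hyperbolic group if and only if it has the form*
$$H*N_1*\cdots*N_q\qquad(q\ge0),$$
*where $H$ is torsion-free hyperbolic and each $N_j$ is isomorphic to a f.g. subgroup of $H$.*

*Proof:* Given such a free product, discard the trivial factors $N_j$. Apply proposition 3 to $G=H*F_k$, where $F_k$ maps onto $N_1*\cdots*N_q$.

Conversely, if $G$ is torsion-free, then $T$ gives a decomposition
$$K=P_1*\cdots*P_p*N_1*\cdots*N_q*F. \tag{3}$$
Here $F$ is a f.g. free group, the $P_i$ represent the stabilizers of the periodic vertices, and the $N_j$ represent those of the other vertices of $V$. By theorem 11, $H=P_1*\cdots*P_p*F$ is hyperbolic and contains a copy of each $N_j$. $\square$

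**Theorem 14.** *A torsion-free hyperbolic group $G$ fails to be stably hyperbolic if and only if there are subgroups $N\le H\le G$, with $N$ f.g. and not hyperbolic, and an epimorphism from $G$ onto the abstract free product $H*N$ that restricts to the identity on $H$.*

*Proof:* If such an epimorphism exists, then by proposition 3 the non-hyperbolic group $H*N$ is an eventual image.

Conversely, suppose that an eventual image $K$ is not hyperbolic. Then some factor $N_j$ in (3) is not hyperbolic. By theorem 11, $N_j$ is isomorphic to a subgroup $N$ of $H=K_v$ for some periodic vertex $v$, and $\pi$ maps $H$ isomorphically onto a conjugate of some $P_i$.

Compose $\pi$ with an inner automorphism of $K$ and with the projection $K\to P_i*N_j$. This gives an epimorphism $G\to P_i*N_j$ that maps $H$ isomorphically onto $P_i$. Identifying $P_i$ with $H$ by this isomorphism, we obtain the required map. $\square$

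## §4. The Stable Image

The factors of $K$ that are not hyperbolic disappear when we pass to the stable image $S$. To prove this, we show that $S$ is a factor of $K$. We start by bounding the complexity of the intersection of a descending chain. This idea goes back to Takahasi [Ta], and was used for stable images in [Tu], [ON-Tu] and [Sy].

For a finite connected graph of groups $\Delta$ with finite edge groups, set
$$\kappa(\Delta)=\sum_{e}\frac1{|\Delta_e|}-\sum_v\frac1{|\Delta_v|},$$
where the sums run over the edges and the vertices, and $1/\infty=0$.

**Lemma 15.** *Let a group $L$ act on a tree $X$ with finite edge stabilizers. Let $\Delta\subset\Delta'$ be finite connected subgraphs of the graph of groups $L\backslash X$.*

1. *We have $\kappa(\Delta)\le\kappa(\Delta')$. If equality holds, then $\pi_1(\Delta)=\pi_1(\Delta')$, and the vertices of $\Delta'$ outside $\Delta$ carry finite groups.*
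2. *If $L\cong K$, then $\kappa(\Delta)\le\beta(K)$.*

*Proof:* Pass from $\Delta$ to $\Delta'$ by adding one edge $e$ at a time, keeping the graph connected. If $e$ brings no new vertex, then $\kappa$ strictly increases. If it brings a new vertex $v$, then $\kappa$ increases by $1/|\Delta'_e|-1/|\Delta'_v|\ge0$. This vanishes only if $\Delta'_v=\Delta'_e$, and then the fundamental group does not change. This proves (1).

For (2), use (1) and the finite generation of $L$ to enlarge $\Delta$ until $\pi_1(\Delta)=L$. Collapsing an edge with distinct endpoints whose group equals that of an endpoint does not change $\kappa$. So we may assume that $\Delta$ is reduced. Then $\kappa(\Delta)$ is at most the number of edges, and theorem 5 applies. $\square$

**Proposition 16.** *The stable image $S$ is a factor of $K$.*

*Proof:* If $T$ is a point, then $S=K$ by corollary 12. So we assume that $T$ has an edge. Write $K_n=\theta^n(K)$.

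*Step 1: a finite subgraph of $S\backslash T$ carries $S$.*

Let $\Delta$ be a finite connected subgraph of $S\backslash T$, and choose a lift to $T$ of each of its edges. Only finitely many elements of $K$ take a chosen edge to a chosen edge. For large $n$, those of them that lie in $K_n$ lie in $S$. The natural map $\Delta\to K_n\backslash T$ is then injective on edges and preserves edge groups.

Let $\Delta_n$ be the image of this map. Each vertex of $\Delta_n$ is the image of a vertex of $\Delta$ whose group is no larger. Hence, by lemma 15,
$$\kappa(\Delta)\le\kappa(\Delta_n)\le\beta(K).$$
The values of $\kappa$ have bounded denominators, so we can choose $\Delta$ with $\kappa(\Delta)$ maximal. By lemma 15, $\pi_1(\Delta)=S$, and $\Delta$ contains all the vertices of $S\backslash T$ that carry infinite groups. Enlarging $\Delta$, we may assume that it has an edge.

Let $Y\subset T$ be the preimage of $\Delta$. It is an $S$-cocompact subtree. It contains the set $W$ of the vertices $v$ for which $S\cap K_v$ is infinite. In particular, $S\backslash W$ is finite.

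*Step 2: $K_v\le S$ for every $v\in W$.*

Since $\theta(S)=S$, we have $f(W)\subset W$. Let $W_0$ be the set of periodic vertices in $W$. By theorem 11 and the injectivity of $\theta$, the map $f$ is injective on periodic vertices.

The induced self-map of $S\backslash W_0$ is injective as well. Indeed, suppose that $f(v')=sf(v)$, with $v,v'\in W_0$ and $s\in S$. Write $s=\theta(s')$ with $s'\in S$. Then $f(v')=f(s'v)$, so $v'=s'v$.

As $S\backslash W_0$ is finite and $f(W_0)$ is $S$-invariant, it follows that $f(W_0)=W_0$. So for every $v\in W_0$ and every $n$ there is $u\in W_0$ with $K_v=\theta^n(K_u)$. Hence $K_v\le S$.

Now let $v\in W$ be arbitrary. For some $j$ we have $f^j(v)\in W_0$, so $f^j(v)=f^j(u)$ with $u\in W_0$. Then
$$\theta^j(K_v)\le K_{f^j(u)}=\theta^j(K_u).$$
Thus the infinite group $K_v$ fixes $u$, and $v=u$. So $W=W_0$.

*Step 3: construction of a splitting.*

We claim that for large $n$:

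$(*)$ If $g\in K_n$ maps an edge of $Y$, or a vertex of $W$, into $Y$, then $g\in S$.

Since $S\le K_n$, it suffices to consider elements that take one of finitely many $S$-orbit representatives to another. For edges there are finitely many such elements, and we argue as in step 1. The elements of $K$ that take $v\in W$ to a given vertex, if there are any, form a single coset $gK_v$. By step 2, this coset either lies in $S$ or is disjoint from $K_n$ for large $n$. This proves $(*)$.

Fix such an $n$. By $(*)$, the stabilizer of $Y$ in $K_n$ is $S$, and distinct $K_n$-translates of $Y$ share no edge. Let $\mathcal Y$ consist of these translates, together with the closed edges of $T$ that lie in none of them. Every edge of $T$ lies in exactly one member of $\mathcal Y$.

Replace each member of $\mathcal Y$ by the cone on its set of vertices. The result is a $K_n$-tree $T'$, in which the cone point $y$ of $Y$ has stabilizer $S$. The edge from $y$ to a vertex $v$ of $Y$ has stabilizer $S\cap K_v$. Hence the only edges of $T'$ with infinite stabilizer are the translates of the edges that join $y$ to $W$.

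By $(*)$, a vertex of $W$ lies in no translate of $Y$ other than $Y$. So these edges form disjoint stars, centered at the translates of $y$. Collapsing the stars gives a $K_n$-tree with finite edge stabilizers, in which $S$ is a vertex stabilizer.

Thus $S$ is a factor of $K_n$. The isomorphism $\theta^n:K\to K_n$ maps $S$ onto $S$, so $S$ is a factor of $K$. $\square$

**Theorem 17.** *Let $\varphi$ be an endomorphism of a hyperbolic group $G$. Then $\bigcap_n\varphi^n(G)$ is quasiconvex in $G$, and in particular it is hyperbolic. If $G$ is torsion-free, it is a retract of $G$.*

*Proof:* We have $\pi(S)=\theta^{n_0}(S)=S$. Apply proposition 16 and lemma 10. $\square$

Theorem 17 contains the retract theorem of [Gr]. Let $G$ be torsion-free, and suppose that $\varphi$ fixes an element that lies in no proper retract. That element lies in $S$, so $S=G$. Then $K=G$, and $\varphi$ is an automorphism. With torsion, neither statement about retracts survives.

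**Example 18.** Let $G=A*_CB$, where $A=\mathrm{Alt}(5)$, $B=\mathrm{PSL}_2(\mathbb F_7)$ and $C$ has order 2. Let $X$ be the Bass–Serre tree, with base edge $[v_A,v_B]$.

Let $\rho$ be a non-trivial endomorphism of $G$. Since $A$ and $B$ are simple and both contain $C$, the map $\rho$ is injective on each of them. Neither 60 nor 168 divides the other, so $\rho(A)$ and $\rho(B)$ fix distinct vertices $u$ and $w$. Every edge of $[u,w]$ has stabilizer $\rho(C)$.

It follows that the $\rho$-equivariant map $X\to X$ that stretches the base edge over $[u,w]$ is locally injective, hence injective. Therefore $\rho$ is injective, and the only retracts of $G$ are $1$ and $G$. Moreover, the edges of $[u,w]$ lie in distinct $\rho(G)$-orbits, so $\rho$ is not onto if $d(u,w)>1$.

Choose $a\in A\setminus C$ and $b\in B\setminus C$ that centralize $C$. Let $\varphi$ be the identity on $A$ and conjugation by $ba$ on $B$. Then $d(v_A,ba\,v_B)=3$, so $\varphi$ is not onto. Its stable image contains $A$ and is a proper subgroup, so it is not a retract. The non-trivial elements of $A$ lie in no proper retract, and yet they are not test elements.

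Theorems 13 and 14 are stated only for torsion-free groups. In the presence of torsion, theorem 11 still restricts the eventual images, but we have not determined which graphs of groups with finite edge groups occur.
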